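\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Approximate Localised Dihedral Patterns by Concentration on the Critical Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hill, Bramburger and Lloyd showed that angular Galerkin truncations of planar reaction-diffusion systems have localised dihedral solutions near a Turing instability, one for each nondegenerate root of a quadratic matching condition. Their proof uses invariant manifolds, normal forms and rescaling charts, and relies on interval arithmetic for large truncations. We give a short proof by the contraction principle. In Fourier space the solution concentrates on the critical circle, and the matching condition describes the interaction of wave vectors that form equilateral triangles. The profile is given by one formula for all radii. Its remainder contains a logarithm that is missing from the original statement, and we show that this logarithm cannot be removed. For patterns with $6\mid m$ we replace the computer-assisted proof by a maximisation and a one-line inequality, which apply at every truncation order.
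\end{abstract}

\section{Introduction}

Near a Turing instability, a planar reaction-diffusion system
\begin{equation}\label{RD}
u_t=D\Delta u-f(u,\mu),\qquad u\in\R^2,
\end{equation}
can support steady patches, in which a finite cluster of cells is surrounded by the uniform state. The standard example is the Swift--Hohenberg equation $u_t=-(1+\Delta)^2u-\mu u+\gamma u^2-u^3$, whose steady states solve a system of this type in the variables $(u,(1+\Delta)u)$. The review \cite{Review} describes the applications and the theory.

The radially symmetric case was treated by Lloyd and Sandstede \cite{LS} and McCalla and Sandstede \cite{MS}, using the radial spatial dynamics of Scheel \cite{Scheel}; Hill \cite{Hill} extended this work to other dimensions. Hill, Bramburger and Lloyd \cite{HBL} carried the method over to patterns with $m$-fold dihedral symmetry and finitely many angular modes. They construct a core manifold and a far-field manifold, put the far-field equations in normal form, follow solutions through two charts, and match. An algebraic condition on the amplitudes results. They solve it for small truncation orders, partly with Gr\"obner bases, and for large orders with $6\mid m$ by a computer-assisted study of a limiting integral equation. Later work on non-radial patches includes formal amplitude equations \cite{HL} and computer-assisted proofs for the untruncated equation away from onset \cite{CLN,BC,XWX}. We know of no other proof of the theorems of \cite{HBL}.

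Here we prove those theorems without spatial dynamics. For small $\mu$, the inverse of the linear operator acts on the wave number $|\xi|$ as a multiple of a Poisson kernel of width $\mu^{1/2}$, centred at the critical value $k$. Hence the Fourier transform of the solution is close to a measure on the circle $|\xi|=k$. Two wave vectors on this circle add up to a third only if the three form an equilateral triangle, and this gives the matching condition. All other terms are controlled by the Cauchy--Schwarz inequality. The exponential envelope of the patch is the Fourier transform of the Poisson kernel.

The individual tools are known. Splitting off the frequencies near a critical set and solving for the rest first is a familiar device for solitary water waves \cite{EG,BGW}. Convolutions of measures on circles are standard in restriction theory \cite{CFOT}, and our Lemma~\ref{lem:triad} is the Fourier form of the triple Bessel integral used in \cite{HBL}. Hankel transforms of single angular modes are studied in \cite{GH}. In Section~\ref{s:match} we use Doeblin's estimate for stochastic matrices \cite{Seneta} and Wintner's observation that convolution preserves symmetric unimodality. The matching condition, its continuum limit, and the substitutions in Appendix~\ref{app:small} come from \cite{HBL}, but no result of that paper is used in our proofs.

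Section~\ref{s:results} states the results. Section~\ref{s:galerkin} constructs the localised solutions, Section~\ref{s:match} solves the matching condition, and Section~\ref{s:conc} concludes. Appendix~\ref{app:small} contains the algebra for small truncations. Appendix~\ref{app:log}, which the existence proofs do not need, shows that our remainder is sharp.

\section{Main Results}\label{s:results}

Let $D$ be invertible, let $f\in C^3(\R^2\times\R,\R^2)$ satisfy $f(0,\mu)=0$, and put $g=D^{-1}f$. We write
\[
M(\mu)=D_ug(0,\mu)=M_1+\mu M_2+\cO(\mu^2),\qquad Q_\mu=\tfrac12D_u^2g(0,\mu),\qquad Q=Q_0 .
\]
The hypotheses are those of \cite{HBL}.

\begin{hyp}[Turing instability]\label{h1}
There are $k>0$ and a basis $\hat U_0,\hat U_1$ of $\R^2$, with dual basis $\hat U_0^*,\hat U_1^*$, such that $(M_1+k^2)\hat U_0=0$ and $(M_1+k^2)\hat U_1=k^2\hat U_0$.
\end{hyp}

\begin{hyp}[Non-degeneracy]\label{h2}
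The numbers $c_0:=-\frac14\langle\hat U_1^*,M_2\hat U_0\rangle$ and $\gamma:=\langle\hat U_1^*,Q(\hat U_0,\hat U_0)\rangle$ are positive.
\end{hyp}

Fix $m,N\in\mathbb N$. On each circle $|x|=r$, let $P$ be the orthogonal projection onto the modes $\cos(mn\theta)$, $0\le n\le N$. The Galerkin system is
\begin{equation}\label{Gal}
\Delta u=Pg(u,\mu),\qquad u=\sum_{|n|\le N}u_{|n|}(r)\,e^{\ii mn\theta}.
\end{equation}
The matching condition for $a\in\R^{N+1}$ is $a=\cQ(a)$, where
\begin{equation}\label{Match}
\cQ_n(a)=2\sum_{j=1}^{N-n}\cos\Big(\frac{m\pi(n-j)}3\Big)a_ja_{n+j}+\sum_{j=0}^n\cos\Big(\frac{m\pi(n-2j)}3\Big)a_ja_{n-j}.
\end{equation}
A solution is \emph{nondegenerate} if $\Id-D\cQ(a)$ is invertible. Our first result corresponds to \cite[Theorem~2.2]{HBL}.

\begin{thm}\label{thm:1}
Assume Hypotheses~\ref{h1} and \ref{h2}, and let $a$ be a nondegenerate solution of $a=\cQ(a)$. There are $\mu_0,C>0$ such that, for $0<\mu<\mu_0$, system \eqref{Gal} has an exponentially decaying solution $u\in C^2(\R^2,\R^2)$ with
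\begin{equation}\label{profile}
\bigg|u_n(r)-\frac{k\sqrt{12c_0\mu}}{\gamma}\,(-1)^{mn}a_nJ_{mn}(kr)\,e^{-\sqrt{c_0\mu}\,r}\,\hat U_0\bigg|\le\frac{C\mu|\log\mu|}{\sqrt{1+r}}
\end{equation}
for all $r\ge0$ and $0\le n\le N$. In particular, this holds for the vectors $a$ of Proposition~\ref{prop:small}, which covers $N=1,2,3$, and $N=4$ with $6\mid m$.
\end{thm}

To recover the three-region form of \cite{HBL}, take any $r_0\ge1\ge r_1>0$ and put $\psi_n=kr-\frac{mn\pi}2-\frac\pi4$ and $\delta=r_0^{-1}+r_1+\mu^{1/2}|\log\mu|$. Since $J_{mn}(kr)=\sqrt{2/(\pi kr)}\,(\cos\psi_n+\cO(r^{-1}))$, estimate \eqref{profile} gives
\begin{equation}\label{three}
u_n(r)=\frac{k\sqrt{24c_0\mu}}{\gamma\sqrt{k\pi}}(-1)^{mn}
\begin{cases}
\sqrt{k\pi/2}\;a_nJ_{mn}(kr)\hat U_0+\cO(\mu^{1/2}|\log\mu|),&r\le r_0,\\
r^{-1/2}\big[a_n\cos\psi_n\,\hat U_0+\cO(\delta)\big],&r_0\le r\le r_1\mu^{-1/2},\\
r^{-1/2}\big[a_ne^{\sqrt{c_0}(r_1-\mu^{1/2}r)}\cos\psi_n\,\hat U_0+\cO(\delta)\big],&r\ge r_1\mu^{-1/2}.
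\end{cases}
\end{equation}

\begin{rmk}\label{rmk:error}
In \cite{HBL} all three remainders in \eqref{three} are printed as $\cO(\mu^{1/2})$. That form needs two corrections. First, the terms in $r_0^{-1}$ and $r_1$ arise in the matching step \cite[\S4.5]{HBL} but are left out of the statement. Without them, $r^{-1/2}\cos\psi_n$ would have to solve Bessel's equation of order $mn$ whenever $a_n\neq0$, and it does not. Second, the logarithm is really present: by Proposition~\ref{prop:log}, the first line of \eqref{three} fails without it for all but at most one value of the cubic coefficient. A logarithm also appears in the fold curve for radial spots in \cite{LS}.
\end{rmk}

The second result contains \cite[Theorem~2.4]{HBL}, where $N$ is required to be large and no rate is given.

\begin{thm}\label{thm:2}
Let $6\mid m$. For every $N\ge1$ the matching condition has a nondegenerate solution $a^N$ with positive entries, to which Theorem~\ref{thm:1} applies. These solutions can be chosen so that
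\begin{equation}\label{rate}
\max_{0\le n\le N}\Big|(N+1)a^N_n-\alpha\Big(\frac n{N+1}\Big)\Big|=\cO(N^{-1}),
\end{equation}
where $\alpha$ is a positive Lipschitz solution of
\begin{equation}\label{Int}
\alpha(t)=2\int_0^{1-t}\alpha(s)\alpha(s+t)\dd s+\int_0^t\alpha(s)\alpha(t-s)\dd s,\qquad 0\le t\le1 .
\end{equation}
\end{thm}

\section{Localised Solutions to the Galerkin System}\label{s:galerkin}

Throughout this section
\[
\eps=\sqrt{c_0\mu},\qquad\Lambda=|\log\eps|,\qquad\omega=(1+r)^{-1/2},\qquad I=[\tfrac34k,\tfrac54k],\qquad A=2\sqrt3/\gamma .
\]
Implied constants are independent of the small parameter $\eps$, and $\|\cdot\|_q$ is the norm of $L^q(\R^2)$. Note that $P$ is bounded on each $L^q$ and commutes with radial weights. Setting $u=\eps v$ turns \eqref{Gal} into
\begin{equation}\label{scaled}
(\Delta-M(\mu))v=\eps P\cN(v),\qquad \cN(v)=Q_\mu(v,v)+R(v).
\end{equation}
By Taylor's theorem, $Q_\mu=Q+\cO(\eps^2)$, $R(0)=0$, and $|DR(v)|\lesssim\eps|v|^2$ for bounded $v$.

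For $v=Pv$ let $\tilde v_n(\rho)=\int_0^\infty v_n(r)J_{mn}(\rho r)\,r\dd r$ be the Hankel transform of the $n$th mode. It is an isometric involution of $L^2(r\dd r)$, and it describes the Fourier transform in polar coordinates $\xi=(\rho,\varphi)$:
\begin{equation}\label{FT}
\hat v(\xi):=\frac1{(2\pi)^2}\int v\,e^{-\ii\xi\cdot x}\dd x=\frac1{2\pi}\sum_{|n|\le N}(-\ii)^{m|n|}\,\tilde v_{|n|}(\rho)\,e^{\ii mn\varphi}.
\end{equation}
Thus \eqref{scaled} reads
\begin{equation}\label{main}
\tilde v=S\,(P\cN(v))^\sim,\qquad S(\rho)=-\eps\,(\rho^2+M(\mu))^{-1}.
\end{equation}

\subsection{The Critical Annulus}

We compare $S$ with the Poisson kernel $p(\rho)=\pi^{-1}\eps/((\rho-k)^2+\eps^2)$, which satisfies
\begin{equation}\label{poisson}
\int_Ip=1+\cO(\eps),\qquad\int_I|\rho-k|\,p\lesssim\eps\Lambda,\qquad\int_Ip^2\lesssim\eps^{-1},\qquad\int_Ip\,e^{\ii\rho r}\dd\rho=e^{\ii kr-\eps r}+\cO(\eps)
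\end{equation}
uniformly in $r\ge0$.

\begin{lem}\label{lem:S}
Let $\Pi y=\langle\hat U_1^*,y\rangle\hat U_0$. Then $S=\frac\pi4p\,[\Pi+\cO(|\rho-k|+\eps)]$ on $I$, and $|S|\lesssim\eps/(1+\rho^2)$ off $I$. The eigenvalues of $M(\mu)$ are not real.
\end{lem}

\begin{proof}
With $z=\rho^2-k^2$, in the basis $\hat U_0,\hat U_1$ we have
\[
\rho^2+M(\mu)=\begin{pmatrix}z+\cO(\eps^2)&k^2+\cO(\eps^2)\\-4\eps^2+\cO(\eps^4)&z+\cO(\eps^2)\end{pmatrix}.
\]
For all real $z$ the determinant is $(z^2+4k^2\eps^2)(1+\cO(\eps))\ne0$, and the adjugate is $-k^2\Pi+\cO(|z|+\eps^2)$. On $I$ we have $z=2k(\rho-k)(1+\cO(|\rho-k|))$, and off $I$ we have $|z|\gtrsim1+\rho^2$.
\end{proof}

The next lemma is the source of the matching condition.

\begin{lem}\label{lem:triad}
Let $w=Pw$ have a bounded transform supported in $I$. For $\rho\in I$,
\[
(PQ_\mu(w,w))^\sim_n(\rho)=\sum_{\substack{i+j=n\\|i|,|j|\le N}}\iint_{I^2}K_{ij}(\rho,s,t)\,Q_\mu\big(\tilde w_{|i|}(s),\tilde w_{|j|}(t)\big)\dd s\dd t,
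\]
where the $K_{ij}$ are smooth on $I^3$, independent of $\eps$, and satisfy
\begin{equation}\label{equi}
\sum_{i+j=n}K_{ij}(k,k,k)\,b_{|i|}b_{|j|}=\frac2{\pi\sqrt3}\,\cQ_n(b),\qquad b\in\R^{N+1}.
\end{equation}
\end{lem}

\begin{proof}
The Fourier transform of $Q_\mu(w,w)$ is $\int Q_\mu(\hat w(\eta),\hat w(\xi-\eta))\dd\eta$. Change variables to $s=|\eta|$ and $t=|\xi-\eta|$. Any $\rho,s,t\in I$ are the sides of a nondegenerate triangle; let $\beta_1$ and $\beta_2$ be the angles that the sides $s$ and $t$ make with the side $\rho$. Each $(s,t)$ has two preimages, for which $\eta$ and $\xi-\eta$ have arguments $\varphi\pm\beta_1$ and $\varphi\mp\beta_2$, and $\dd\eta=\dd s\dd t/\sin(\beta_1+\beta_2)$. Inserting \eqref{FT} gives the formula with
\[
K_{ij}=(-1)^{m(|i|+|j|-n)/2}\;\frac{\cos m(i\beta_1-j\beta_2)}{\pi\sin(\beta_1+\beta_2)}.
\]
At $\rho=s=t$ we have $\beta_1=\beta_2=\pi/3$. The terms with $i,j\ge0$ give the second sum in \eqref{Match}. The terms with $\{i,j\}=\{n+l,-l\}$, $l\ge1$, give the first, because $(-1)^{ml}\cos\frac{m\pi(n+2l)}3=\cos\frac{m\pi(n-l)}3$.
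\end{proof}

\begin{lem}\label{lem:env}
For fixed $\nu\in\mathbb N_0$ we have $\int_Ip(\rho)J_\nu(\rho r)\dd\rho=e^{-\eps r}J_\nu(kr)+\cO(\eps\Lambda\omega)$.
\end{lem}

\begin{proof}
For $r\le1$, use $J_\nu(\rho r)=J_\nu(kr)+\cO(|\rho-k|)$ and \eqref{poisson}. For $r\ge1$, Hankel's expansion \cite[\S9.2]{AS} gives $J_\nu(x)=\mathrm{Re}\,(e^{\ii x}H(x))$ with $|H|\lesssim x^{-1/2}$ and $|H'|\lesssim x^{-3/2}$ on $x\ge\frac34k$. Hence $H(\rho r)=H(kr)+\cO(|\rho-k|\,\omega)$, and \eqref{poisson} applies again.
\end{proof}

\subsection{Reduction to the Annulus}

Our unknown is the restriction $F$ of $(P\cN(v))^\sim$ to $I$. We seek it in $Y=L^\infty(I;(\R^2)^{N+1})$, with norm $\|\cdot\|$. For $F\in Y$ define a function $w=w[F]$ and a vector $\ell F\in\R^{N+1}$ by
\[
w_n(r)=\int_IS(\rho)F_n(\rho)J_{mn}(\rho r)\,\rho\dd\rho,\qquad(\ell F)_n=\frac\pi{4A}\int_Ip\,\langle\hat U_1^*,F_n\rangle\dd\rho .
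\]
By Lemma~\ref{lem:S} and \eqref{poisson}, for $\chi\in C^1(I)$,
\begin{equation}\label{conc}
\int_I\chi\,SF_n\dd\rho=A\chi(k)(\ell F)_n\hat U_0+\cO(\eps\Lambda\|\chi\|_{C^1}\|F\|).
\end{equation}
Since $|J_{mn}(\rho r)|\lesssim\omega$ for $\rho\in I$, we also have
\begin{equation}\label{wb}
|w|\lesssim\omega\|F\|,\qquad\|w\|_2\lesssim\eps^{-1/2}\|F\|,\qquad\|\omega w\|_2\lesssim\Lambda^{1/2}\|F\|.
\end{equation}
The second bound is Plancherel's identity. The third follows from the first on $r\le1/\eps$, and from the second on $r\ge1/\eps$, where $\omega^2\le\eps$.

Let $Z=\{h\in H^2(\R^2,\R^2):Ph=h\}$. Sobolev's embedding and Strauss' inequality $r|h_n(r)|^2\le2\int_r^\infty|h_n||h_n'|\,s\dd s$ give $|h|\lesssim\omega\|h\|_Z$. The function $v=w[F]+h$ solves \eqref{main} provided that
\begin{equation}\label{split}
\tilde h=\mathbf 1_{I^c}\,S\,(P\cN(v))^\sim,\qquad F=(P\cN(v))^\sim\big|_I .
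\end{equation}
In the next two lemmas $F$ and $F'$ lie in an arbitrary fixed ball of $Y$ centred at $0$.

\begin{lem}\label{lem:tail}
For small $\eps$, the first equation in \eqref{split} has a unique solution $h=h[F]$ in the unit ball of $Z$. It satisfies $h[0]=0$ and $\|h[F]-h[F']\|_Z\lesssim\eps\Lambda^{1/2}\|F-F'\|$.
\end{lem}

\begin{proof}
Let $v=w[F]+h$ and $v'=w[F']+h'$, with $h,h'$ in the unit ball. Then $|v|,|v'|\lesssim\omega$, so $|\cN(v)-\cN(v')|\lesssim\omega|v-v'|$. By Lemma~\ref{lem:S} and \eqref{wb}, the corresponding right-hand sides differ in $Z$ by
\[
\cO\big(\eps\|\omega(v-v')\|_2\big)=\cO\big(\eps\Lambda^{1/2}\|F-F'\|+\eps\|h-h'\|_Z\big).
\]
The right-hand side vanishes at $(F,h)=(0,0)$, so the contraction principle applies.
\end{proof}

Define a quadratic map $B:\R^{N+1}\to Y$, independent of $\eps$, by
\[
B(b)_n(\rho)=A^2\sum_{i+j=n}K_{ij}(\rho,k,k)\,b_{|i|}b_{|j|}\;Q(\hat U_0,\hat U_0).
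\]
By \eqref{equi},
\begin{equation}\label{Bk}
\tfrac\pi4\langle\hat U_1^*,B(b)_n(k)\rangle=A\,\cQ_n(b).
\end{equation}
As $B(b)$ is smooth in $\rho$, it follows from \eqref{poisson} that $\ell B-\cQ$ is a quadratic map with coefficients $\cO(\eps\Lambda)$.

\begin{lem}\label{lem:red}
For $v=w[F]+h[F]$ we have $(P\cN(v))^\sim|_I=B(\ell F)+E(F)$, where $E(0)=0$ and $\|E(F)-E(F')\|\lesssim\eps\Lambda\|F-F'\|$.
\end{lem}

\begin{proof}
Write $\cN(v)=Q_\mu(w,w)+Q_\mu(v+w,h)+R(v)$. For the first term use Lemma~\ref{lem:triad}, and apply \eqref{conc} in $s$ and then in $t$. The result is $B(\ell F)$ plus a bilinear expression in $(F,F)$ of norm $\cO(\eps\Lambda)$.

For the other two terms use $\|(Py)^\sim|_I\|\lesssim\|\omega y\|_1$, which follows from $|J_{mn}(\rho r)|\lesssim\omega$. Let primes refer to $F'$, and put $d=\|F-F'\|$. By \eqref{wb}, Lemma~\ref{lem:tail} and the Cauchy--Schwarz inequality,
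\begin{align*}
\big\|\omega[Q_\mu(v+w,h)-Q_\mu(v'+w',h')]\big\|_1&\lesssim\|\omega(v+w-v'-w')\|_2\|h\|_2+\|\omega(v'+w')\|_2\|h-h'\|_2\lesssim\eps\Lambda d,\\
\big\|\omega[R(v)-R(v')]\big\|_1&\lesssim\eps\,\|\omega(|v|+|v'|)\|_2\,\|\omega(v-v')\|_2\lesssim\eps\Lambda d .
\end{align*}
In the last line we used $|R(v)-R(v')|\lesssim\eps\omega(|v|+|v'|)|v-v'|$.
\end{proof}

\subsection{Matching}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
It remains to solve $F=B(\ell F)+E(F)$. Put $b=\ell F$ and $F=B(b)+G$. The equation is equivalent to the system
\begin{equation}\label{fix}
b-\cQ(b)=(\ell B-\cQ)(b)+\ell E(B(b)+G),\qquad G=E(B(b)+G)
\end{equation}
for $(b,G)\in\R^{N+1}\times Y$. The left-hand side does not depend on $\eps$. Since $a$ is nondegenerate, it is a diffeomorphism from a neighbourhood of $(a,0)$ onto a neighbourhood of $0$. The right-hand side has size and Lipschitz constant $\cO(\eps\Lambda)$. By the contraction principle, \eqref{fix} has a unique solution in a fixed small ball about $(a,0)$, and it equals $(a,0)+\cO(\eps\Lambda)$. This gives a solution $v=w[F]+h[F]\in Z$ of \eqref{scaled}. It is H\"older continuous, and hence $C^2$ by elliptic regularity.

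For the profile, note that $F(\rho)=B(a)(k)+\cO(|\rho-k|+\eps\Lambda)$ and $|h|\lesssim\eps\Lambda^{1/2}\omega$. Lemma~\ref{lem:S}, \eqref{Bk} and Lemma~\ref{lem:env} then give
\begin{equation}\label{vprof}
v_n(r)=Ak\,a_n\hat U_0\int_Ip(\rho)J_{mn}(\rho r)\dd\rho+\cO(\eps\Lambda\omega)=Ak\,a_ne^{-\eps r}J_{mn}(kr)\hat U_0+\cO(\eps\Lambda\omega).
\end{equation}
Rotation by $\pi$ preserves \eqref{Gal} and multiplies $v_n$ by $(-1)^{mn}$. So $u(x)=\eps v(-x)$ satisfies \eqref{profile}.

Exponential decay follows from a standard argument, with $\mu$ now fixed. The eigenvalues of $M(\mu)$ are $-\lambda^2$ and $-\bar\lambda^2$ with $\mathrm{Im}\,\lambda>0$. The kernel of $(\Delta-M(\mu))^{-1}$ is therefore a combination of the Hankel function $H_0^{(1)}(\lambda|x|)$ and its conjugate, and is integrable against $e^{\beta|x|}$ for $0<\beta<\mathrm{Im}\,\lambda$. The bounded weights $e_L=\min\{e^{\beta|x|},L\}$ satisfy $e_L(x)\le e^{\beta|x-y|}e_L(y)$. Since $|\cN(v)|\lesssim\omega|v|$ and $\omega\to0$, equation \eqref{scaled} gives
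\[
\|e_Lv\|_\infty\le C_1\|e_L\omega v\|_\infty\le C_2+\tfrac12\|e_Lv\|_\infty,
\]
with $C_1,C_2$ independent of $L$. Letting $L\to\infty$ shows that $e^{\beta|x|}v$ is bounded. The last assertion of the theorem follows from Proposition~\ref{prop:small} below.
\end{proof}

\section{Satisfying the Matching Condition}\label{s:match}

\subsection{Small-Layer Patches}

Put $\sigma=(-1)^m$ and $C_m=2\cos(m\pi/3)$. Thus $C_m=2\sigma$ if $3\mid m$, and $C_m=-\sigma$ otherwise. The following statement is proved by hand in Appendix~\ref{app:small}.

\begin{prop}\label{prop:small}
In the cases below, the real solutions of $a=\cQ(a)$ with $a_1\ne0$ are exactly those listed, and all are nondegenerate. Every root of each polynomial is real and gives $a_1^2>0$.
\begin{enumerate}
\item $N=1$: $C_m\ne1$, $a_0=1/C_m$ and $a_1^2=(C_m-1)/C_m^3$.
\item $N=2$: $C_m\ne1$, $a_0=(1-2a_2)/C_m$ and $a_1^2=(1-\sigma+2\sigma a_2)a_2$. Here $a_2$ is a root of $28z^2-1$, $28z^2-24z+3$ or $z^2-6z+2$, for $C_m=2$, $-2$ or $-1$ respectively.
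\item $N=3$: $a_0=\sigma(1-x)/2$, $a_2=\lambda x$ and $a_3=C_m\lambda a_1$, with the following values.

If $3\mid m$, either $x=0$, $\lambda=-\frac14$ and $a_1^2=(2-\sigma)/10$, or
\[
4\lambda^2+2\lambda=1,\qquad(1+24\lambda^2)x^2+2(\sigma-1)(1+8\lambda^2)x+1-2\sigma=0,\qquad a_1^2=\frac{(1-2a_0)a_2}{1+4\lambda}.
\]
If $3\nmid m$, then $x=3/(2\lambda^2+4\lambda+1)$ and $a_1^2=(1+a_0)a_2/(1+\lambda)$. For odd $m$, $\lambda=(1+\sqrt5)/2$. For even $m$, $\lambda$ is a root of $p_3=17\lambda^5+31\lambda^4-27\lambda^3-34\lambda^2+2$.
\item $N=4$ and $6\mid m$: $a_0=\frac12-x$, $a_1^2=qx^2$, $a_2=(1-\lambda^2)x$, $a_3=\lambda a_1$ and $a_4=(\lambda^2+\lambda-1)x$. Here $\lambda$ is a root of $p_4=6\lambda^5+5\lambda^4-20\lambda^3-12\lambda^2+12\lambda+3$, and
\[
q=3\lambda^4+2\lambda^3-10\lambda^2-4\lambda+7,\qquad\frac1{4x^2}=1+2(1+\lambda^2)q+2(1-\lambda^2)^2+2(\lambda^2+\lambda-1)^2 .
\]
\end{enumerate}
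\end{prop}

The list is exhaustive, so it contains the solutions of \cite[Propositions~5.4 and 5.6]{HBL}, in part with a different parametrisation. That paper also embeds solutions for $(dm,\lfloor N/d\rfloor)$ in the problem for $(m,N)$ by inserting zeros. These need no separate treatment, because a solution of \eqref{Gal} for the first pair is also a solution for the second.

\subsection{Large \texorpdfstring{$N$}{N} Layer Patches with \texorpdfstring{$6\mid m$}{6|m}}

Let $6\mid m$, and regard $a$ as an even sequence on $\mathbb Z$ supported in $[-N,N]$. Then $\cQ(a)$ is the restriction of $a*a$ to $[-N,N]$. Let $\cC$ be the cone of such sequences with $a_0\ge a_1\ge\dots\ge a_N\ge0$. It is generated by the indicators of symmetric intervals. The convolution of two such indicators is a symmetric trapezoid, so $\cQ(\cC)\subset\cC$.

\begin{lem}\label{lem:exist}
For each $N\ge1$ there is a positive solution $a\in\cC$ of $a=\cQ(a)$ with $1\le(2N+1)a_0\le\frac{16}9$.
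\end{lem}

\begin{proof}
Let $b$ maximise $\Phi(b)=\sum_{i+j+l=0}b_ib_jb_l=\langle\cQ(b),b\rangle$ over the unit vectors of $\ell^2(\mathbb Z)$ in $\cC$, and let $\lambda=\Phi(b)$. Since $q=\cQ(b)\in\cC$, we have $\Phi(b+tq)\le\lambda|b+tq|^3$ for $t\ge0$, with equality at $t=0$. Differentiating gives $|q|^2\le\lambda\langle q,b\rangle=\lambda^2$. Hence $|q-\lambda b|^2\le0$, and $a=b/\lambda$ is a solution with $a_0=|a|^2=\lambda^{-2}$.

Testing with a constant sequence gives $\lambda\ge(3N^2+3N+1)(2N+1)^{-3/2}\ge\frac34(2N+1)^{1/2}$, which is the upper bound. The lower bound follows from $a_0=|a|^2\le(2N+1)a_0^2$. Finally $0<a_0<1$ forces $a_1>0$, and $a_{n+1}\ge a_1a_n$ for $n<N$.
\end{proof}

For nondegeneracy we use Doeblin's estimate in the following form.

\begin{lem}\label{lem:doeblin}
Let $W$ be a stochastic matrix with $W_{nj}\ge\pi_j\ge0$ for all $n,j$, where $\sum_j\pi_j\ge\frac12(1+\eta)$ and $\eta>0$. Then $\Id-2W$ is invertible, and its inverse has norm at most $1+4/\eta$ on $\ell^\infty$.
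\end{lem}

\begin{proof}
Let $y=\phi-2W\phi$ and $\osc=\max-\min$. Subtracting $\pi$ from each row shows that $\osc W\phi\le\frac12(1-\eta)\osc\phi$. Hence $\eta\osc\phi\le\osc y\le2|y|_\infty$. Now use $\phi=2(\phi-W\phi)-y$ and $|\phi-W\phi|_\infty\le\osc\phi$.
\end{proof}

For positive $b\in\cC$, the formula $W^b\phi=(b*(b\phi))/(b*b)$ on even sequences $\phi$ defines a stochastic matrix indexed by $0,\dots,N$. Its entries are
\[
W^b_{n0}=\frac{b_0b_n}{(b*b)_n},\qquad W^b_{nj}=\frac{b_j(b_{n-j}+b_{n+j})}{(b*b)_n}\quad(j\ge1).
\]
The monotonicity of $b$ gives the key inequality
\begin{equation}\label{key}
b_{n-j}\ge b_{\max\{n,j\}}\ge b_nb_j/b_0,\qquad0\le n,j\le N .
\end{equation}

\begin{lem}\label{lem:nondeg}
Every positive solution $a\in\cC$ of $a=\cQ(a)$ is nondegenerate.
\end{lem}

\begin{proof}
Multiplication by $a$ conjugates $\Id-D\cQ(a)$ to $\Id-2W^a$. By \eqref{key}, $W^a_{nj}\ge a_j^2/a_0$. Since $a_0=\sum_{|j|\le N}a_j^2$, we have $\sum_{j=0}^Na_j^2/a_0=\frac12(1+a_0)$, so Lemma~\ref{lem:doeblin} applies.
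\end{proof}

This proves the first assertion of Theorem~\ref{thm:2}. For the limit, put $\tau=1/(N+1)$ and extend functions on $[-1,1]$ by zero. For even functions, \eqref{Int} says that $\alpha=\alpha*\alpha$ on $[-1,1]$. If $\beta$ is Lipschitz on $[-1,1]$ and $b_n=\tau\beta(n\tau)$ for $|n|\le N$, the usual estimate for Riemann sums gives
\begin{equation}\label{riemann}
(b*b)_n=\tau(\beta*\beta)(n\tau)+\cO(\tau^2),\qquad|n|\le N,
\end{equation}
with a constant that depends only on the Lipschitz norm of $\beta$.

\begin{lem}\label{lem:cont}
Equation \eqref{Int} has a positive, nonincreasing Lipschitz solution with $\alpha(t)<\alpha(0)$ for $0<t\le1$.
\end{lem}

\begin{proof}
The solutions in Lemma~\ref{lem:exist} satisfy $|a_{n+1}-a_n|\le a_0\sum_j|a_{j+1}-a_j|=2a_0^2\lesssim\tau^2$ for $0\le n<N$. Interpolate the values $a_n/\tau$ linearly between the points $n\tau$, and extend by a constant to $\pm1$. The resulting functions are bounded in Lipschitz norm, so a subsequence converges uniformly. The limit $\alpha$ is even, Lipschitz, nonincreasing on $[0,1]$, and has $\alpha(0)\ge\frac12$. By \eqref{riemann} it solves \eqref{Int}. If $\alpha>0$ on $[0,t]$, then $\alpha=\alpha*\alpha>0$ on $[0,\min\{2t,1\}]$, so $\alpha$ is positive on $[0,1]$. Finally $\alpha(0)-\alpha(t)=\frac12\int_\R(\alpha(s)-\alpha(s-t))^2\dd s>0$ for $0<t\le1$.
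\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
It remains to construct solutions satisfying \eqref{rate} for large $N$. Let $b_n=\tau\alpha(n\tau)$. By \eqref{riemann}, $d_n:=b_n/(b*b)_n=1+\cO(\tau)$.

We first improve \eqref{key} slightly, so that $\eta$ does not depend on $N$. Let $0<j\tau\le\frac12$. If $n\ge j$, then $b_{n-j}\ge b_n$. If $n<j$, then $n+j\le N$, so $b_{n-j}+b_{n+j}\ge b_j+b_N$. Together with \eqref{key} this gives, for all $j\ge1$,
\[
W^b_{nj}\ge d_nb_j\,\chi(j\tau),\qquad
\chi(t)=\begin{cases}\min\{1,(\alpha(t)+\alpha(1))/\alpha(0)\},&t\le\frac12,\\ \alpha(t)/\alpha(0),&t>\frac12.\end{cases}
\]
As $N\to\infty$, we have $\sum_{j\ge1}b_j\chi(j\tau)\to\int_0^1\alpha\chi>\int_0^1\alpha^2/\alpha(0)=\frac12$. By Lemma~\ref{lem:doeblin}, $(\Id-2W^b)^{-1}$ is bounded uniformly for large $N$.

The sequence $a=b(1+\phi)$ solves the matching condition if and only if
\[
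(\Id-2W^b)\phi=(1-d)(1+\phi)+\frac{(b\phi)*(b\phi)}{b*b}.
\]
On the ball $|\phi|_\infty\le\varrho\le1$, the right-hand side has size $\cO(\tau+\varrho^2)$ and Lipschitz constant $\cO(\tau+\varrho)$. The contraction principle gives a solution $\phi=\cO(\tau)$. Then $a$ is positive and satisfies \eqref{rate}. It is nondegenerate because the linearisation at $\phi$ is $\Id-2W^b+\cO(\tau)$.
\end{proof}

\section{Conclusion}\label{s:conc}

The localised dihedral solutions of \cite{HBL} can be obtained from two contractions in Fourier space, and their positive amplitudes for $6\mid m$ from a maximisation and inequality \eqref{key}. The angular truncation is still essential, because the constant in $|J_{mn}(\rho r)|\lesssim\omega$ grows with $n$. Thus $\mu_0$ depends on $N$, as it does in \cite{HBL}, and we make no claim about the untruncated equation.

\appendix

\section{Proof of Proposition~\ref{prop:small}}\label{app:small}

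Since $a_1\ne0$, we may divide the odd-numbered equations by $a_1$ and use $y=a_1^2$ and $a_3/a_1$ as local coordinates. Each step below either solves one equation for an unknown with nonzero coefficient or cancels a nonzero factor. Such steps preserve nondegeneracy, so it suffices to check that the final equations have simple roots with $y>0$.

\paragraph{$N=1$.} The equations are $1=C_ma_0$ and $a_0-a_0^2=C_my$.

\paragraph{$N=2$.} With $z=a_2$, the equations are $1=2z+C_ma_0$, $y=(1-\sigma C_ma_0)z$ and $a_0-a_0^2=C_my+\sigma C_mz^2$. Eliminating $a_0$ and $y$ leaves
\[
(4+3\sigma C_m^3)z^2+(2C_m-4+(1-\sigma)C_m^3)z+1-C_m=0 .
\]
For $C_m=1$ this forces $z=y=0$. Otherwise we obtain the listed quadratics, which have simple real roots. For even $m$, $y=2z^2>0$. For $C_m=-2$ both roots lie in $(0,1)$, so $y=2z(1-z)>0$.

\paragraph{$N=3$.} With $a_3=C_m\lambda a_1$ and $x=1-2\sigma a_0$, the equation for $n=3$ is $a_2=\lambda x$. The others are
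\begin{gather}
1-C_ma_0=(2+C_m^2\lambda)\lambda x,\qquad(1-\sigma C_ma_0)a_2=(1+C_m^2\lambda)y,\label{A1}\\
a_0-a_0^2=(C_m+2\sigma C_m^2\lambda^2)y+\sigma C_ma_2^2.\label{A2}
\end{gather}

Let $3\mid m$. The first equation is $x(1-2\lambda-4\lambda^2)=0$. If $x=0$, the second gives $\lambda=-\frac14$, where $1-2\lambda-4\lambda^2\ne0$, and \eqref{A2} gives $y=(2-\sigma)/10$. Otherwise $4\lambda^2+2\lambda=1$, and the second equation gives
\[
y=\sigma x(\sigma-1+x)\,\frac{\lambda}{1+4\lambda},\qquad\text{where}\quad\frac{\lambda}{1+4\lambda}>0 .
\]
Using $1+4\lambda^2=2\lambda(1+4\lambda)$, equation \eqref{A2} becomes the listed quadratic in $x$. For $\sigma=1$ it has two nonzero real roots, and $y>0$. For $\sigma=-1$ its values at $x=0,1,2$ are $3$, $-8\lambda^2$ and $32\lambda^2-1>0$. So it has two simple roots in $(0,2)$, and again $y>0$.

Let $3\nmid m$, and put $\Theta=2\lambda^2+4\lambda+1$. The first equation is $\Theta x=3$, and the second is $(1+a_0)a_2=(1+\lambda)y$. The value $\lambda=-1$ is impossible, since it gives $a_0=2\sigma$ and $a_2=3$. After multiplication by $(1+\lambda)\Theta^2$, equation \eqref{A2} reduces to the following:
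\[
\sigma=1:\quad p_3(\lambda)=0,\quad y=\frac{9\lambda^2(\lambda+2)}{(1+\lambda)\Theta^2};\qquad\quad
\sigma=-1:\quad\lambda^3(\lambda^2-\lambda-1)=0,\quad y=\frac{3\lambda(\lambda^2+2\lambda+2)}{(1+\lambda)\Theta^2}.
\]
For $\sigma=-1$, only $\lambda=(1+\sqrt5)/2$ gives $y>0$. The quintic $p_3$ changes sign on each of $(-3,-2)$, $(-1,-\frac12)$, $(-\frac12,0)$, $(0,1)$ and $(1,2)$, so it has five simple roots, all with $y>0$. None is a root of $\Theta$, because $\Theta$ is irreducible over $\mathbb Q$ and has a root in $(-2,-1)$.

\paragraph{$N=4$, $6\mid m$.} With $x=\frac12-a_0$ and $a_3=\lambda a_1$, the equations for $n=1,3$ are $x=a_2+\lambda(a_2+a_4)$ and $\lambda x=a_2+a_4$. They determine $a_2$ and $a_4$. The equations for $n=2,4$ become
\[
(1+2\lambda)y=2(2+\lambda)(1+\lambda)(1-\lambda)^2x^2,\qquad2\lambda y=(-\lambda^4+4\lambda^2+2\lambda-3)x^2 .
\]
Subtracting gives $y=qx^2$, so $x\ne0$, and what remains is $p_4(\lambda)=0$. This quintic changes sign on each of $(-2,-\frac32)$, $(-\frac32,-1)$, $(-\frac12,0)$, $(0,1)$ and $(1,2)$. It therefore has five simple roots, and the first displayed equation shows that $q>0$ at each. The equation for $n=0$ is the listed formula for $x^2$, which has two simple real roots $x$. \qed

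\section{Sharpness of the Remainder}\label{app:log}

The first part of the next result shows that Theorem~\ref{thm:1} describes the only family of its size and shape. The second shows that the logarithm is needed for that family.

\begin{prop}\label{prop:log}
Let $a\ne0$ be as in Theorem~\ref{thm:1}.
\begin{enumerate}
\item Suppose that a family of solutions of \eqref{Gal} satisfies $|u|\lesssim\mu^{1/2}\omega$ and $\|u\|_2^2\lesssim\mu^{1/2}$, and that $\mu^{-1/2}u$ has the locally uniform limit given by \eqref{profile}. Then, for small $\mu$, it is the family constructed in Section~\ref{s:galerkin}.
\item Let $u^\kappa$ be that family for the nonlinearity $g+\kappa\langle\hat U_0^*,u\rangle^3\hat U_1$. For fixed $\kappa\ne\kappa'$ and $r_0>0$, we have $\sup_{r\le r_0}|u^\kappa-u^{\kappa'}|\gtrsim\mu|\log\mu|$ as $\mu\to0$.
\end{enumerate}
The leading term in \eqref{three} does not depend on $\kappa$. Hence its first line holds with remainder $\cO(\mu^{1/2})$ for at most one $\kappa$.
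\end{prop}

\begin{proof}
(1) Let $v(x)=u(-x)/\eps$, so that $\|v\|_2\lesssim\eps^{-1/2}$ and, as in \eqref{wb}, $\|\omega v\|_2\lesssim\Lambda^{1/2}$. Define $F$ and $h$ by \eqref{split}. Then $F\in Y$ because $\cN(v)\in L^1$, and $\|h\|_Z\lesssim\eps\Lambda^{1/2}$. So $w=v-h=w[F]$ obeys the same bounds as $v$. The Cauchy--Schwarz estimates in Lemma~\ref{lem:red}, together with Lemma~\ref{lem:triad}, give $\|F\|\lesssim1+\|\tilde w\|_{L^1(I)}^2$.

Split $I$ at $|\rho-k|=T\eps$. Using $\|w\|_2\lesssim\eps^{-1/2}$ on the inner part and Lemma~\ref{lem:S} on the outer part, we get $\|\tilde w\|_{L^1(I)}\lesssim T^{1/2}+\|F\|/T$. The choice $T=(1+\|F\|)^{2/3}$ gives $\|F\|\lesssim(1+\|F\|)^{2/3}$, so $F$ is bounded uniformly in $\eps$. Therefore $h=h[F]$, and $(b,G)=(\ell F,E(F))$ solves \eqref{fix} with $G\to0$. By \eqref{conc} with $\chi=\rho J_{mn}(\rho r)$, the assumed limit forces $b\to a$. Uniqueness in \eqref{fix} gives the claim.

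(2) After redefining $g$ we may take $\kappa'=0$. Superscripts indicate the value of $\kappa$. Let $F=F^0$, let $v$ be the corresponding solution, and put $y=\langle\hat U_0^*,v\rangle$. The extra term in $\cN$ is $\eps\kappa y^3\hat U_1$. It has $L^2$ norm $\cO(\eps)$, so $h^\kappa[F]-h^0[F]=\cO(\eps^2)$ in $Z$. Estimating as in Lemma~\ref{lem:red}, we find
\[
E^\kappa(F)-E^0(F)=\eps\kappa\,(Py^3)^\sim\big|_I\,\hat U_1+\cO(\eps^2\Lambda).
\]
Let $V=\sum_{|n|\le N}a_{|n|}J_{m|n|}(kr)e^{\ii mn\theta}$. By \eqref{vprof}, $y=Ake^{-\eps r}V+\cO(\eps\Lambda\omega)$. Apply $\ell$ and use Lemma~\ref{lem:env}. Since $\|\omega y^3\|_1\lesssim\Lambda$ and $\|\omega^4e^{-\eps r}\|_1\lesssim\Lambda$, there is a constant $c>0$ with
\[
\sum_{|n|\le N}a_{|n|}\big(\ell E^\kappa(F)-\ell E^0(F)\big)_{|n|}=c\,\eps\kappa\int_{\R^2}V^4e^{-4\eps|x|}\dd x+\cO(\eps^2\Lambda^2).
\]
As $a\ne0$, we have $V=r^{-1/2}\,\mathrm{Re}\,(e^{\ii kr}\Psi(\theta))+\cO(r^{-3/2})$ with $\Psi\not\equiv0$. So the integral is $\gtrsim\Lambda$.

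Now subtract the first equation of \eqref{fix} for $0$ from that for $\kappa$. We know that $b^\kappa-b^0$ and $F^\kappa-F^0$ are $\cO(\eps\Lambda)$. Hence the right-hand sides differ by $\ell E^\kappa(F)-\ell E^0(F)+\cO(\eps^2\Lambda^2)$, and it follows that $|b^\kappa-b^0|\gtrsim\eps\Lambda$. Finally, \eqref{conc} and Lemma~\ref{lem:tail} give
\[
v_n^\kappa-v_n^0=Ak\,(b_n^\kappa-b_n^0)J_{mn}(kr)\hat U_0+\cO(\eps\Lambda^{1/2}),\qquad r\le r_0 .
\]
Multiplying by $\eps$ completes the proof.
\end{proof}

\end{document}
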